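# Bounded signals and the metallic phase of the Anderson model: an exact criterion in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzovkov and von Niessen proposed to identify the metallic phase of the Anderson model with the existence of bounded solutions of a recursion with multiplicative noise. We prove a corrected form of this criterion in every dimension, at every energy and at every disorder strength. The initial data must be allowed to depend on the potential, and the typical amplitude must not decay. Such solutions exist precisely when the typical local density of states has a positive lower limit as the broadening is removed. These energies form an essential support of the absolutely continuous spectrum. At all other energies, almost surely, every solution has vanishing participation ratio. The proof passes a solution through a Gaussian channel and bounds the information that the output carries about the potential.

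*Keywords:* random systems, multiplicative noise, Anderson localization, phase diagram, mutual information

## 1. Introduction

Linear equations with multiplicative noise can often be averaged exactly. It is harder to say what the averages mean for a single sample. The Anderson model is a standard example of this difficulty.

Kuzovkov and von Niessen [1], continuing [2], read the Schrödinger equation as a recursion in one coordinate. They solved the equations for the second moments when the initial data are independent of the potential, and identified delocalized states with bounded second moments. The causal branch of their filter function is unstable. Their metallic phase comes from a second inversion of the Z-transform, and is said to coexist with the insulating one. This branch was disputed in [3]. The identification of bounded solutions with a metal was not proved.

In one dimension, bounded solutions do imply absolutely continuous (a.c.) spectrum, by subordinacy theory [4,5]. The closest result in higher dimension is due to Kiselev and Last [6]. For any potential, solutions with $\liminf R^{-1}\sum_{|x|\le R}|\psi_x|^2<\infty$ on a set of energies of positive measure give a.c. spectrum there. A wave filling $D$-dimensional space has growth $R^D$ and is out of reach of that theorem. Kiselev and Last ask which further properties of solutions determine the spectrum.

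Other work approaches the question from the spectral side. The typical local density of states is a familiar order parameter in physics [7]. On tree-like graphs, a.c. spectrum with suitable Green function bounds implies delocalization of most eigenvectors [8]. A criterion on $\mathbb Z^D$ in terms of cyclic vectors is given in [9]. Recent preprints announce pure point spectrum for $D=2$ and a.c. spectrum at weak disorder for $D\ge3$ [10,11]. None of these results says what the existence of one space-filling solution implies for the spectrum.

We answer this for the Anderson model. **One solution that fills a positive fraction of space forces a positive typical density of states at its energy, and conversely.** No growth condition is needed. The result follows from a two-sided inequality which holds at each finite broadening.

The proof uses some known ideas. Entropy was applied to invariant eigenvector processes by Backhausz and Szegedy [12]. The erasure argument of Section 3.4 is the area theorem of coding theory [13]. The eigenvalue count of Section 3.5 follows Wegner's positivity argument [14]. Resonances were used to produce a.c. spectrum on trees by Aizenman and Warzel [15].

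Section 2 defines the two order parameters and states the inequality between them. Section 3 proves its difficult half. Section 4 derives the phase diagram.

## 2. Signals and waves

### 2.1. General aspects

We consider

$$
(H\psi)_x\equiv\sum_{y\sim x}\psi_y+V_x\psi_x=E\psi_x,\qquad x\in\mathbb Z^D. \tag{1}
$$

The hopping term is denoted by $\Delta$, the origin by $o$, and averages by $\langle\cdot\rangle$. With $x=(n,\mathbf m)$, eq. (1) becomes the recursion of [1],

$$
\psi_{n+1,\mathbf m}=(E-V_{n,\mathbf m})\psi_{n,\mathbf m}-\psi_{n-1,\mathbf m}-\sum_{\mathbf m'\sim\mathbf m}\psi_{n,\mathbf m'},\qquad n\ge1. \tag{2}
$$

We allow arbitrary data on the layers $n=0,1$. They may depend on $V$.

On the box $\Lambda_L=\{1,\dots,L\}\times\{-L,\dots,L\}^{D-1}$ we use the *participation ratio*

$$
\Pi_L(\psi)=\frac{\big(\sum_{\Lambda_L}|\psi_x|\big)^2}{|\Lambda_L|\sum_{\Lambda_L}|\psi_x|^2}\in[0,1],
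$$

with $\Pi_L(0)=0$. By Hölder's inequality it dominates the usual ratio built from second and fourth powers.

**Assumption.** The $V_x$ are independent, with a common density $\rho\le\bar\rho<\infty$ which is lower semicontinuous.

This covers all bounded piecewise continuous densities, of any width. Put $U=\{\rho>0\}$, and call the open set $\mathcal B=U+(-2D,2D)$ the *band*. For $b\ge1$ define

$$
g_b(v)=\inf_t\big\{\rho(t)\mathbf 1_{|t|<b}+b|v-t|\big\},\qquad \delta(b)=1-\int g_b .
$$

The function $g_b$ is $b$-Lipschitz, vanishes outside $[-b,b]$, and increases to $\rho$ as $b\to\infty$. Hence $\delta(b)\downarrow0$. For the box, Gaussian and Cauchy laws, $\delta(b)=O(1/b)$.

### 2.2. Stationary waves

An *$(E,\eta)$-wave* is a random pair $(V,\psi)$ on $\mathbb Z^D$ with a translation invariant joint law, such that $V$ has the prescribed distribution and

$$
\langle|\psi_o|^2\rangle\le1,\qquad \big\langle|((H-E)\psi)_o|^2\big\rangle\le\eta^2 .
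$$

The first order parameter is the largest possible mean amplitude,

$$
w(E,\eta)=\sup\langle|\psi_o|\rangle,\qquad w(E)=w(E,0).
$$

The triangle inequality gives

$$
w(E',\eta')\le w(E,\eta)\quad\text{if } |E'-E|+\eta'\le\eta. \tag{3}
$$

A sequence of $(E,\eta_k)$-waves with $\eta_k\to0$ is tight in the product topology. Its limit points are $(E,0)$-waves, and $\langle|\psi_o|\rangle$ passes to the limit by uniform integrability. Thus the supremum $w(E)$ is attained, and

$$
w(E,\eta)\downarrow w(E)\quad\text{as }\eta\downarrow0. \tag{4}
$$

By (3) and (4), $w(E)$ is upper semicontinuous.

For an $(E,0)$-wave, eq. (1) and stationarity give $\langle(|V_o-E|-2D)|\psi_o|\rangle\le0$. If $E\notin\mathcal B$, then $|V_o-E|>2D$ almost surely. Therefore

$$
w(E)=0\quad\text{for }E\notin\mathcal B. \tag{5}
$$

### 2.3. Typical density of states

Let $z=E+i\eta$ and $G=(H-z)^{-1}$. The second order parameter is

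$$
\theta=\theta(E,\eta)=\big\langle\min(1,\operatorname{Im}G_{oo})\big\rangle .
$$

The cutoff removes rare resonances. Indeed, $\theta\to0$ exactly when $\operatorname{Im}G_{oo}\to0$ in probability.

**Theorem 1.** *There is $c>0$ such that, for all real $E$ and $0<\eta\le1$,*

$$
w(E,\eta)\ge c\,\theta^{3/2}. \tag{6}
$$

*For every compact $J\subset\mathcal B$ there are $a,C>0$ such that, for $E\in J$ and $0<\eta\le1$,*

$$
w(E,\eta)\le C\big[\theta^{a/2}+\delta(\theta^{-a})\big]^{1/2}. \tag{7}
$$

We use two standard estimates.

* The averaged spectral measure of $H$ at $o$ has density at most $\bar\rho$ [14].
* For independent potentials with density at most $\bar\rho$, on any finite graph, $\langle|G_{xy}(z)|^{1/2}\rangle\le C(\bar\rho)$ uniformly in $x,y,z$ [16].

*Proof of (6).* Put $\kappa=4\bar\rho/\theta$ and

$$
h(\lambda)^2=\frac{\eta}{(\lambda-E)^2+\eta^2}\,\mathbf 1_{|\lambda-E|\le\kappa\eta}.
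$$

Let $\psi=h(H)\xi$, where the $\xi_x$ are standard real Gaussians, independent of each other and of $V$. Given $V$, the amplitude $\psi_o$ is Gaussian with variance $q=(h(H)^2)_{oo}\le\operatorname{Im}G_{oo}$. The first standard estimate gives

$$
\langle\operatorname{Im}G_{oo}-q\rangle\le\frac{2\bar\rho}{\kappa}=\frac\theta2,\qquad
\langle\psi_o^2\rangle\le\pi\bar\rho,\qquad
\langle((H-E)\psi)_o^2\rangle\le2\kappa\bar\rho\,\eta^2 .
$$

Hence $\langle|\psi_o|\rangle=\sqrt{2/\pi}\,\langle\sqrt q\rangle\ge\sqrt{2/\pi}\,\theta/2$. A fixed multiple of $\sqrt\theta\,\psi$ is an $(E,\eta)$-wave, which proves (6). ∎

## 3. Noisy signals and resonances

We now prove (7). The idea is to add noise to the source of a given wave and to resample a small fraction of the potential. When $\theta$ is small, the wave can still be recovered. Yet the noisy source says almost nothing about the potential in a fixed cube. That potential is then free to become resonant, and this produces amplitudes too large for a finite second moment.

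### 3.1. Choice of parameters

By compactness it suffices to treat energies near a fixed $E_*\in\mathcal B$. Choose $v_*\in U$ with $|E_*-v_*|<2D$, and $0<d<1$ with $I=[v_*-3d,v_*+3d]\subset U$. Let $|E-E_*|\le d$.

Set $B=\{-\ell,\dots,\ell\}^D$, $B^\circ=\{-\ell+1,\dots,\ell-1\}^D$, $\partial B=B\setminus B^\circ$ and $\nu=|B|$. Fix $\ell$ so large that

$$
\Delta_{B^\circ}\text{ has more than }|\partial B|\text{ eigenvalues in }(E_*-v_*-d,\;E_*-v_*+d). \tag{8}
$$

This is possible because the eigenvalues are $\sum_j2\cos(\pi n_j/2\ell)$, $1\le n_j<2\ell$. Their number in the interval is of order $\ell^D$, while $|\partial B|=O(\ell^{D-1})$.

For an exponent $a>0$, to be chosen last, put

$$
b=\theta^{-a},\qquad r=\theta^{1/16},\qquad p=\eta\,\theta^{1/4},\qquad T=\theta^{-1/2}. \tag{9}
$$

Constants $c,C$ below depend only on $D$, $\rho$ and the choices made for (8). In particular they do not depend on $a$.

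Since $w\le1$, we may assume that $\theta$ is small. We take it so small that $b\ge2$, $r\le d$, $\nu(\delta(b)+p)\le1/2$, and $g_b\ge c$ on $I$. As $b\ge2$, constant factors can be absorbed in $b^{C}$.

The probability density $\gamma=g_b/(1-\delta(b))$ is $2b$-Lipschitz and supported in $[-b,b]$. It is at most $2\bar\rho$, and at least $c$ on $I$.

### 3.2. Input and output signals

Take an $(E,\eta)$-wave. Copy it from a large cube onto a torus $\mathbb T$ with $N$ sites, and apply a uniformly random translation. The resulting pair is translation invariant, $V$ is still independent with density $\rho$, and the law of $\psi_o$ is unchanged.

For the rest of this section $H$ and $G$ refer to the torus. Define

$$
f=(H-z)\psi,\qquad\text{so that}\qquad \psi=Gf .
$$

The seam of the torus contains a vanishing fraction of the sites, and the resolvents converge strongly as the torus grows. For a large enough torus we therefore have

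$$
\langle\|f\|^2\rangle\le3\eta^2N,\qquad \langle\min(1,\operatorname{Im}G_{oo})\rangle\le2\theta. \tag{10}
$$

Given $(V,\psi)$, place each site $x$ independently in a set $R$, with probability $g_b(V_x)/\rho(V_x)$. Let $\mathcal R$ be the information consisting of $R$ and the potential outside $R$. Given $\mathcal R$, the potentials on $R$ are independent with density $\gamma$.

Let $S$ contain each site with probability $p$, independently of everything else. Replace $V_x$ on $R\cap S$ by fresh independent samples from $\gamma$, and call the new potential $\tilde V$. It has the same law as $V$. Denote its Hamiltonian and resolvent by $\tilde H$ and $\tilde G$.

Finally, let the $\xi_x$ be independent standard complex Gaussians, independent of all the above. The *input* and *output signals* are

$$
Y=f+\sqrt{T\eta}\,\xi,\qquad \phi=\tilde GY .
$$

### 3.3. Recovery of the wave

**Lemma 1.** *For every site $x$ and $0<s\le1$,*

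$$
\mathbb P(|\phi_x-\psi_x|>2s)\le Cb^3\theta^{1/4}s^{-2}. \tag{11}
$$

*Proof.* Condition on $(V,\psi,R)$. Let $\bar G(q)$ be the average of $\tilde G$ when the resampling probability is $q$ instead of $p$. Differentiating in $q$ gives a sum over sites of the effect of resampling one site. By the rank-one formula,

$$
\bar G'(q)=-\frac1{1-q}\,\big\langle\tilde G\,\mathcal T\,\tilde G\big\rangle .
$$

Here $\mathcal T$ is diagonal and vanishes outside $R\setminus S$. For $y\in R\setminus S$, write $u=V_y$ and $\tilde G_{yy}=(u-\zeta)^{-1}$, with $\operatorname{Im}\zeta>0$. Then

$$
\mathcal T_{yy}=\int\frac{\gamma(v)(v-u)}{1+(v-u)\tilde G_{yy}}\,dv
=\int\gamma(v)(v-u)\,dv-\int\frac{\gamma(v)(v-u)^2}{v-\zeta}\,dv .
$$

For an integrable Lipschitz function $k$,

$$
\Big|\int \frac{k(v)}{v-\zeta}\,dv\Big|\le\|k\|_1+2\operatorname{Lip}(k)+\pi\|k\|_\infty .
$$

To see this, subtract $k(\operatorname{Re}\zeta)$ on the interval $|v-\operatorname{Re}\zeta|\le1$. Since $|u|\le b$, it follows that $\|\mathcal T\|\le Cb^3$. Hence $X=\bar G(p)-G$ satisfies $\|X\|\le Cb^3p/\eta^2$.

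Write $\operatorname{Im}X=(X-X^*)/2i$. The identity $\tilde G^*\tilde G=\eta^{-1}\operatorname{Im}\tilde G$ gives, for the conditional average,

$$
\big\langle(\tilde G-G)^*(\tilde G-G)\big\rangle=\eta^{-1}\operatorname{Im}X-G^*X-X^*G .
$$

This operator has norm at most $3\|X\|/\eta$. Apply it to $f$ and remove the conditioning. By (10) and translation invariance,

$$
\langle|(\tilde Gf-\psi)_x|^2\rangle\le Cb^3p/\eta=Cb^3\theta^{1/4}.
$$

Given $\tilde V$, the noise term $\sqrt{T\eta}\,(\tilde G\xi)_x$ has variance $T\operatorname{Im}\tilde G_{xx}$. Its modulus exceeds $s$ with probability at most

$$
\big\langle\min(1,Ts^{-2}\operatorname{Im}\tilde G_{xx})\big\rangle\le2T\theta s^{-2}=2\theta^{1/2}s^{-2}.
$$

These two bounds give (11). ∎

### 3.4. Loss of information

Let $\Omega=\{B\subset R\setminus S\}$, so that $\mathbb P(\Omega^c)\le\nu(\delta(b)+p)\le1/2$. Write $\mathbb P_\Omega$ for probability conditioned on $\Omega$. Under $\mathbb P_\Omega$, the vector $\tilde V_B=V_B$ has density $\gamma^{\otimes B}$.

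**Lemma 2.** *Under $\mathbb P_\Omega$, the joint law of $V_B$ and $(Y,\tilde V_{B^c})$ is within total variation distance $Cr^2$ of the product of its two marginals.*

*Proof.* Let $\mathsf I$ denote mutual information; its standard properties are in [17]. For $W\subset\mathbb T$ put $F(W)=\mathsf I(V_W;Y\mid\mathcal R)$.

Given $f$, the relative entropy of $Y$ with respect to pure noise is $\|f\|^2/(T\eta)$. By data processing and (10),

$$
0\le F(W)\le \mathsf I(f;Y)\le3\eta N/T. \tag{12}
$$

The potentials are independent given $\mathcal R$. Thus, for $y\notin W$,

$$
F(W\cup\{y\})-F(W)=\mathsf I(V_y;Y,V_W\mid\mathcal R),
$$

and this increment increases with $W$.

Let $S_q$ contain each site independently with probability $q$, and define

$$
j(q)=\big\langle F(S_q^c\cup\{o\})-F(S_q^c\setminus\{o\})\big\rangle .
$$

The function $j$ is non-increasing. Translation invariance gives $-\frac{d}{dq}\langle F(S_q^c)\rangle=Nj(q)$. Integrating from $0$ to $p$ and using (12), we get

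$$
j(p)\le\frac{3\eta}{Tp}=3\theta^{1/4}.
$$

For fixed $S$ disjoint from $B$, monotonicity of the increments gives

$$
\mathsf I(V_B;Y,V_{S^c\setminus B}\mid\mathcal R)=F(S^c)-F(S^c\setminus B)
\le\sum_{y\in B}\big[F(S^c)-F(S^c\setminus\{y\})\big].
$$

The average of the right side over $S$, restricted to $S\cap B=\emptyset$, is at most $\nu j(p)$.

The field $\tilde V_{B^c}$ is a function of $\mathcal R$, $S$, $V_{S^c\setminus B}$ and the fresh samples. The event $\Omega$ is determined by $(\mathcal R,S)$. Under $\mathbb P_\Omega$, the vector $V_B$ is independent of $(\mathcal R,S)$. Therefore, under $\mathbb P_\Omega$,

$$
\mathsf I(V_B;Y,\tilde V_{B^c})\le\mathsf I(V_B;Y,\tilde V_{B^c}\mid\mathcal R,S)\le\frac{\nu j(p)}{\mathbb P(\Omega)}\le6\nu\theta^{1/4}.
$$

Pinsker's inequality and $\theta^{1/8}=r^2$ complete the proof. ∎

### 3.5. Resonances in a cube

Let $\Gamma$ be the hopping block of $\tilde H$ between $B$ and $B^c$. Eliminating the sites of $B^c$ gives

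$$
\phi_B=K(\tilde V_B)^{-1}A,\qquad K(v)=\Delta_B+\operatorname{diag}(v)-z-\Sigma, \tag{13}
$$

where

$$
\Sigma=\Gamma(\tilde H_{B^c}-z)^{-1}\Gamma^{\mathsf T},\qquad A=Y_B-\Gamma(\tilde H_{B^c}-z)^{-1}Y_{B^c}.
$$

The pair $(\Sigma,A)$ depends only on $(Y,\tilde V_{B^c})$. The matrix $\Sigma$ is complex symmetric, is supported on $\partial B\times\partial B$, and has $\operatorname{Im}\Sigma\ge0$.

Fix $(\Sigma,A)$ and put $u(v)=K(v)^{-1}A$. By Cramer's rule,

$$
u_y=P_y/Q,\qquad Q=\det K .
$$

These polynomials are *multi-affine*, that is, of degree at most one in each variable. Moreover $P_y$ does not depend on $v_y$. Let $\|P\|$ be the largest modulus of a coefficient of $P$. The coefficient of $\prod_xv_x$ in $Q$ is one, so $\|Q\|\ge1$.

**Lemma 3.** *Let $P,P_1$ be multi-affine polynomials in $\nu$ variables.*

*(i) $\|P\|\,\|P_1\|\le C\|PP_1\|$.*

*(ii) Let the $v_x$ be independent, with densities at most $C_0$ and $|v_x|\le b_0$, where $b_0\ge1$. Then, for $0<t<1/2$,*

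$$
\mathbb P\big(|P(v)|<t^\nu\|P\|\big)\le4\nu C_0b_0t .
$$

*Proof.* Part (i) follows from compactness of the unit sphere, since a product of nonzero polynomials is nonzero.

For (ii), write $P=P'+v_xP''$, where $P',P''$ do not involve $v_x$. Put $m=\max(|P'|,|P''|)$. If $|P'|>2b_0|P''|$, then $|P|\ge m/2$. So the inequality $|P|<tm$ forces $P''\ne0$ and $|v_x+P'/P''|<2b_0t$. This has conditional probability at most $4C_0b_0t$. One of $P',P''$ has the same norm as $P$, and induction on the number of variables finishes the proof. ∎

**Lemma 4.** *Suppose that*

$$
\|\Sigma\|\le b,\qquad \eta+\|\operatorname{Im}\Sigma\|\le r. \tag{14}
$$

*Then, for a constant $C_1$,*

$$
\operatorname{Leb}\big\{v\in I^B:\ \|u(v)\|_\infty\ge b^{-C_1}\|P_o\|/r\big\}\ge b^{-C_1}r .
$$

*Proof. Step 1: comparison of sites.* Let $x,y\in B^\circ$ be neighbours, and write $(K^{-1})_{yx}=P_{yx}/Q$. The identity $\partial u_y/\partial v_x=-(K^{-1})_{yx}u_x$ becomes

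$$
Q\,\partial_xP_y-P_y\,\partial_xQ=-P_{yx}P_x .
$$

In the cofactor $P_{yx}$, the product of all variables other than $v_x,v_y$ has coefficient $-K_{yx}=-1$. Also $\|Q\|\le b^C$. Lemma 3(i) gives $\|P_x\|\le b^C\|P_y\|$. Iterating along a path in $B^\circ$, we obtain

$$
\|P_o\|\le b^C\|P_y\|\qquad(y\in B^\circ). \tag{15}
$$

*Step 2: an eigenvalue crosses zero.* Put $\hat Q=\det\operatorname{Re}K$. On $I^B$ this polynomial is $b^C$-Lipschitz and satisfies $|Q-\hat Q|\le b^Cr$. Also $\|\hat Q\|\ge1$.

Take $v^-,v^+\in I^B$ that agree on $\partial B$, with $v_x^-\le v_*-2d$ and $v_x^+\ge v_*+2d$ on $B^\circ$. Let $n(v)$ count the negative eigenvalues of $\operatorname{Re}K(v)$. The compression of this matrix to $B^\circ$ is $\Delta_{B^\circ}+\operatorname{diag}(v)-E$. If $\lambda$ runs over the eigenvalues of $\Delta_{B^\circ}$, interlacing gives

$$
n(v^-)\ge\#\{\lambda<E_*-v_*+d\},\qquad
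n(v^+)\le|\partial B|+\#\{\lambda\le E_*-v_*-d\}.
$$

By (8), $n(v^-)>n(v^+)$.

Pass from $v^-$ to $v^+$ by changing one coordinate at a time, in a fixed order. We can arrange that $|\hat Q|\ge c$ at every configuration on the way. Indeed, choose the free coordinates of $v^\pm$ independently and uniformly in their ranges, and apply Lemma 3(ii) to each of the at most $\nu+1$ configurations.

Each step has rank one, so at some step $n$ changes by exactly one. Let $y\in B^\circ$ be the site changed at that step. Then $\hat Q$ has opposite signs before and after it.

*Step 3: the size of the resonance.* By the Lipschitz bound, this change of sign persists when the other coordinates $v'$ range over a set $O\subset I^{B\setminus\{y\}}$ of measure at least $b^{-C}$. By Lemma 3(ii) and (15), we have $|P_y(v')|\ge b^{-C}\|P_o\|$ on at least half of $O$.

For each such $v'$, the function $v_y\mapsto\hat Q$ has a zero in $I$. The points of $I$ within distance $r$ of this zero have measure at least $r$. At these points $|Q|\le b^Cr$, so $|u_y|\ge b^{-C}\|P_o\|/r$. Fubini's theorem gives the claim. ∎

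### 3.6. Completion of the proof of Theorem 1

Let $\mathcal A$ be the event (14). Each entry of $\Sigma$ is a sum of a bounded number of Green function entries of $\tilde H_{B^c}$. The fractional moment estimate gives $\mathbb P(\|\Sigma\|>b)\le Cb^{-1/2}$.

The block $\tilde G_{BB}$ equals $K^{-1}$, where $K=K(\tilde V_B)$. Consequently

$$
\eta+\operatorname{Im}\Sigma=K^*(\operatorname{Im}\tilde G_{BB})K .
$$

On $\Omega\cap\{\|\Sigma\|\le b\}$ the right side has norm at most $Cb^2\sum_{x\in B}\operatorname{Im}\tilde G_{xx}$. By (10),

$$
\mathbb P_\Omega(\mathcal A^c)\le Cb^{-1/2}+Cb^2\theta/r. \tag{16}
$$

Let $\mathbb P_\otimes$ be the product of the $\mathbb P_\Omega$-laws of $V_B$ and $(\Sigma,A)$. By Lemma 2, it differs from their joint law by at most $Cr^2$. Define

$$
\mathcal E=\mathcal A\cap\{\|P_o\|\ge r^{1/4}\},\qquad M=b^{-C_1}r^{-3/4}.
$$

The event $\mathcal E$ depends only on $(\Sigma,A)$. We require $a$ to be small enough that $M\ge4$ for small $\theta$.

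Lemma 4 and the bound $\gamma\ge c$ on $I$ give

$$
\mathbb P_\otimes(\|u(V_B)\|_\infty\ge M)\ge b^{-C}r\,\mathbb P_\Omega(\mathcal E).
$$

Under $\mathbb P_\Omega$ we have $u(V_B)=\phi_B$. Lemma 1 with $s=1$ and the bound $\langle|\psi_x|^2\rangle\le1$ show that the left side is at most

$$
CM^{-2}+Cb^3\theta^{1/4}+Cr^2\le b^Cr^{3/2}.
$$

Comparing the two estimates,

$$
\mathbb P_\Omega(\mathcal E)\le b^Cr^{1/2}. \tag{17}
$$

On $\mathcal A\setminus\mathcal E$ we have $|P_o(V_B)|\le b^Cr^{1/4}$, because $|V_x|\le b$ on $B$. Lemmas 3(ii) and 2 give

$$
\mathbb P_\Omega\big(|Q(V_B)|<r^{1/8}\big)\le Cb\,r^{1/(8\nu)}+Cr^2 .
$$

Together with (16) and (17), this yields

$$
\mathbb P_\Omega\big(|\phi_o|>b^Cr^{1/8}\big)\le Cb^{-1/2}+b^Cr^{1/(8\nu)}.
$$

Now fix $a$ so small that also $b^Cr^{1/(8\nu)}\le1/b$ and $b^6\theta^{1/4}\le1$. This is possible by (9), since $C$ does not depend on $a$. Lemma 1 with $s=1/b$ and the bound on $\mathbb P(\Omega^c)$ then give

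$$
\mathbb P(|\psi_o|>3/b)\le\nu\delta(b)+Cb^{-1/2}.
$$

By the Cauchy–Schwarz inequality, $\langle|\psi_o|\rangle\le C[b^{-1/2}+\delta(b)]^{1/2}$. This is (7). ∎

## 4. Anderson localization and the phase diagram

### 4.1. The metallic set

Define the non-random set $\mathcal M=\{E:w(E)>0\}$. From here on, $H$ and $G$ again refer to $\mathbb Z^D$.

**Theorem 2.**

*(a) For every real $E$,*

$$
E\in\mathcal M\iff\liminf_{\eta\downarrow0}\theta(E,\eta)>0\iff\limsup_{\eta\downarrow0}\theta(E,\eta)>0 .
$$

*(b) Almost surely, $\mathcal M$ is an essential support of the a.c. spectrum of $H$.*

*(c) Almost surely, the following holds for all $E$ simultaneously. Let $L_k\to\infty$ and $E_k\to E$. Let $\psi^k$ solve (1), with energy $E_k$, at each site of $\Lambda_{L_k}$ whose neighbours all lie in $\Lambda_{L_k}$. Then*

$$
\limsup_k\Pi_{L_k}(\psi^k)\le w(E)^2 .
$$

*(d) For each $E\in\mathcal M$, almost surely, (2) has a solution with*

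$$
|\Lambda_L|^{-1}\sum_{\Lambda_L}|\psi_x|^2\to1,\qquad \Pi_L(\psi)\to w(E)^2 .
$$

Part (c) applies to every solution of (2), and to every eigenvector of a finite box with any boundary condition. Outside $\mathcal M$ they all have vanishing participation ratio. In particular, if bounded solutions with $\limsup_L|\Lambda_L|^{-1}\sum_{\Lambda_L}|\psi_x|>0$ exist on a set of energies of positive measure, then the a.c. spectrum fills that set.

*Proof.* (a) If $\limsup\theta>0$, then (6) and (4) give $w(E)>0$. If $w(E)>0$, then $E\in\mathcal B$ by (5). Since $w(E)\le w(E,\eta)$, inequality (7) keeps $\theta$ away from zero.

(b) The set of $E$ with $\operatorname{Im}G_{xx}(E+i0)>0$ for some $x$ is an essential support of the a.c. spectrum. For almost every $E$, all these boundary values exist almost surely. For such $E$, part (a) and bounded convergence show that $E\in\mathcal M$ exactly when $\mathbb P(\operatorname{Im}G_{oo}(E+i0)>0)>0$. The event that $\operatorname{Im}G_{xx}(E+i0)>0$ for some $x$ is translation invariant. It thus has probability one for $E\in\mathcal M$, and zero otherwise. Fubini's theorem gives (b).

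(c) Almost surely, the law of $V$ seen from a uniformly chosen site of $\Lambda_L$ converges to the product law. Fix such a $V$; this choice does not involve $E$.

Discard any $\psi^k$ that vanishes on its box. Normalize the others to have mean square one on $\Lambda_{L_k}$, and extend them by zero. The laws of $(V,\psi^k)$ seen from a uniform site of $\Lambda_{L_k}$ are tight. The boundary contains a vanishing fraction of the sites, so every limit point is translation invariant and satisfies (1). It is therefore an $(E,0)$-wave. The mean amplitude equals $\Pi_{L_k}^{1/2}$, and it passes to the limit by uniform integrability. This proves (c).

(d) Take a wave attaining $w=w(E)>0$, and restrict it to $n\ge0$. By the pointwise ergodic theorem, the averages of $|\psi|$ and $|\psi|^2$ over $\Lambda_L$ converge almost surely, to limits $S_1$ and $S_2$. Part (c) gives $S_1\le w\sqrt{S_2}$. Hence

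$$
w=\langle S_1\rangle\le w\langle\sqrt{S_2}\rangle\le w\langle S_2\rangle^{1/2}\le w .
$$

Equality throughout forces $S_2=1$ and $S_1=w$ almost surely. Conditioning on $V$ proves (d). ∎

Thus $w(E)^2$ is the largest asymptotic participation ratio at energy $E$, and it has the same value in almost every sample. Samples with and without extended solutions cannot both have positive probability at one energy. In this sense the coexistence proposed in [1] does not occur.

### 4.2. Bounded signals

Call random initial data for (2) *homogeneous* if their joint law with $V$ is invariant under shifts of $\mathbf m$. Put

$$
s_n=\langle|\psi_{n,\mathbf 0}|^2\rangle,\qquad t_n=\langle|\psi_{n,\mathbf 0}|\rangle .
$$

The sequence $s_n$ is the output signal of [1].

**Corollary 1.** *An energy lies in $\mathcal M$ if and only if there are homogeneous initial data with*

$$
\sup_ns_n<\infty\qquad\text{and}\qquad\limsup_{L\to\infty}\frac1L\sum_{n=1}^Lt_n>0 .
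$$

*Proof.* For $E\in\mathcal M$, the wave used in Theorem 2(d) has $s_n=1$ and $t_n=w(E)$. Conversely, the Cauchy–Schwarz inequality gives

$$
\frac1L\sum_{n=1}^Lt_n\le\langle\Pi_L\rangle^{1/2}\big(\sup_ns_n\big)^{1/2}.
$$

For $E\notin\mathcal M$, Theorem 2(c) and bounded convergence give $\langle\Pi_L\rangle\to0$. ∎

### 4.3. Dependence on the broadening

**Corollary 2.** *Suppose that $\delta(b)=O(b^{-\beta})$ for some $\beta>0$, as for the box, Gaussian and Cauchy laws. For every compact $J\subset\mathcal B$ there are $a',C>0$ such that*

$$
\theta(E',\eta')\le C\,\theta(E,\eta)^{a'}
$$

*whenever $E\in J$, $\eta'>0$ and $|E'-E|+\eta'\le\eta\le1$.*

*Proof.* Apply (6) at $(E',\eta')$, then (3), then (7) at $(E,\eta)$. ∎

Once the typical density of states is small at one resolution, it therefore stays small at all finer resolutions.

### 4.4. Two and more dimensions

For the box distribution, the preprints [10,11] state the following.

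* For $D=2$ and each positive disorder strength, the spectrum is almost surely pure point [10].
* For $D\ge3$ and each sufficiently small positive disorder strength, there is an open interval on which the spectrum is almost surely purely a.c. and has nonzero weight [11].

Only this subsection depends on these statements. Granting them, Theorem 2 has two consequences.

For $D=2$, the set $\mathcal M$ has measure zero. Almost surely, at every energy outside this fixed null set, every solution of (2) has $\Pi_L\to0$. So the region $|E|\le2$, $\sigma<2(1-E^2/4)^{1/4}$ of [1], where $\sigma^2$ is the variance of the potential, contains no interval of metallic energies.

For $D\ge3$ and weak disorder, $\mathcal M$ has positive measure. Bounded, non-decaying signals then exist at each of its energies.

## 5. Conclusion

The bounded-signal criterion of [1] becomes exact once the initial data may depend on the potential and the mean amplitude is required to persist. The energies that it selects are exactly those with a positive typical density of states, and they support the a.c. spectrum. For the usual disorder laws, the two order parameters bound each other by powers at every finite broadening, on compact subsets of the band.

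The theorems characterize $\mathcal M$ but do not give a formula for its boundary. They do not prove exponential localization outside $\mathcal M$, nor do they exclude a positive value of $w$ at a mobility edge. The existence statement uses both initial layers, whereas [1] sets the first one to zero. Potentials without a density are not covered.
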